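\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{On maximal nilpotent subsemigroups\\ of arbitrary semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the maximal nilpotent subsemigroups of an arbitrary semigroup
with zero, finite or infinite, by flags of left annihilators. For a finite
semigroup they correspond to collections of maximal chains in the Boolean row
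spaces of certain sandwich matrices. This removes all hypotheses from a theorem
of Ganyushkin and Mazorchuk, and leads to a solution of their problem on the
intersection of the maximal nilpotent subsemigroups. For semigroups with zero
radical we also classify the maximal subsemigroups among those of nilpotency
class at most $m$, and we give a complexity obstruction to extending this to
semigroups with non-zero radical.
\end{abstract}

\section{Introduction}\label{s1}

A subsemigroup $T$ of a semigroup $S$ with zero is {\em nilpotent} if $T^m=0$
for some $m$, and is {\em maximal nilpotent} if no other nilpotent subsemigroup
contains it. Graham \cite{Gr} described the maximal nilpotent subsemigroups of
finite $0$-simple semigroups by means of graphs and ordered partitions. Later
they were classified in many semigroups of transformations, where the answer is
given by linear orders (see the references in \cite{GM}, and also \cite{CEF}),
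and in semigroups of matrices, where it is given by flags of subspaces
\cite{GM2,KM}. For rings, Barnes \cite{Ba} studied maximal nilpotent subrings
under the minimum condition, and Baranov and Fern\'andez L\'opez \cite{BF}
described by one-sided annihilators the maximal subsets with zero product in a
prime ring with non-zero core.

The most general classification known to us is that of Ganyushkin and Mazorchuk
\cite[Theorem~5.8]{GM}. It applies to a finite semigroup $S$ whose quotient by
the radical $R(S)$ has a set of minimal idempotents subject to three conditions,
recalled in Subsection~\ref{s7.1}. The maximal nilpotent subsemigroups then
correspond to collections of linear orders, so their number is a product of
factorials. As noted in \cite{GM}, the conditions fail for many $0$-simple
semigroups, and already for the $2\times2$ matrices over $\mathbb{F}_2$.

Is there a classification which needs no conditions? We show that there is, and
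that it does not need finiteness either. For a finite semigroup it reads as
follows. Let $P_1,\dots,P_k$ be the sandwich matrices of the $0$-minimal ideals
of $S/R(S)$, and let $\Row(P_t)$ be the lattice of all unions of supports of
rows of $P_t$. {\em Then the maximal nilpotent subsemigroups of $S$ are in
bijection with the collections consisting of one maximal chain in each
$\Row(P_t)$.} Every finite lattice with at least two elements occurs here. The
conditions of \cite{GM} force the lattices to be Boolean, which accounts for the
linear orders.

Our idea is to let $S$ act on its own left annihilators, which are always
available, instead of a set of idempotents. A nilpotent subsemigroup $T$ gives
the flag of annihilators of $T,T^2,\dots$, and the task is to decide which flags
come from maximal $T$. The reduction modulo the radical is taken from \cite{GM}.
The use of flags is modelled on \cite[Section~3]{KM}, and the case of class two
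on \cite{BF}. For a finite $0$-simple semigroup our answer is a lattice form of
Graham's description. Its combinatorics is close to the known bijection between
the minimal interval extensions of a poset and the maximal chains in its lattice
of maximal antichains, see \cite{HMPR,FGM}.

Section~\ref{s2} fixes the notation, and Section~\ref{s3} reduces the problem to
the case $R(S)=0$. Flags are studied in Section~\ref{s4}. Section~\ref{s5}
contains the main results: the classification for all semigroups with zero
(Theorem~\ref{tmain}), and the classification for bounded nilpotency class under
the sole assumption $R(S)=0$ (Theorem~\ref{tclass}), which extends
\cite[Theorem~5.15]{GM}. Section~\ref{s6} treats finite semigroups. There we
prove the statement above, bound the number of maximal nilpotent subsemigroups
by $6^{(|S|-1)/9}$, and determine when their intersection is $R(S)$, as asked in
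\cite[Problem~5.13]{GM}. For bounded class and $R(S)\neq0$ we give no
classification. We show instead that, unless $\mathrm{P}=\mathrm{NP}$, no equally
effective one exists. Examples are collected in Section~\ref{s7}.

\section{Notation and preliminaries}\label{s2}

Throughout, $S$ is a semigroup with zero, not necessarily finite. We write $0$
also for the set $\{0\}$. The symbol $\subset$ allows equality, and
$XY=\{xy:x\in X,\ y\in Y\}$. Ideals are two-sided unless stated otherwise. Maps
act on the right. Statements of \cite{GM} are numbered as in the arXiv version.

Let $\Nil_m(S)$ be the set of subsemigroups $T$ with $T^m=0$. The least $m$ with
$T\in\Nil_m(S)$ is the {\em nilpotency class} of $T$. The maximal elements of
$\Nil_m(S)$ will be called {\em $m$-maximal}.

For $X\subset S$ put
\[
\ell(X)=\{s\in S:sX\subset0\},\qquad r(X)=\{s\in S:Xs\subset0\}.
\]
These are a left and a right ideal respectively. The {\em left annihilators}
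$\ell(X)$ are closed under intersections, and so form a complete lattice
$\Ann(S)$. Every $A\in\Ann(S)$ satisfies $A=\ell(r(A))$. Hence
\begin{equation}\label{eqres}
\{s\in S:sX\subset A\}=\ell(Xr(A))\in\Ann(S)\qquad\text{for all }X\subset S.
\end{equation}

The {\em length} of a finite chain is the number of its elements minus one. In a
bounded lattice, a chain containing the least and the greatest element will be
called {\em $m$-maximal} if it has length $m$, or if it is a maximal chain of
length less than $m$.

A semigroup $U\neq0$ is {\em prime} if $aUb\neq0$ for all non-zero $a,b\in U$.
We use two classical facts, see \cite[Chapters~2 and~3]{CP}. A $0$-minimal ideal
$U$ with $U^2\neq0$ is a $0$-simple semigroup. A finite $0$-simple semigroup is
isomorphic to a Rees matrix semigroup $M^0(G;I,\Lambda;P)$ in which
$P=(p_{\lambda,i})$ has no zero row and no zero column. The multiplication is
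\[
(g,i,\lambda)(h,j,\mu)=(gp_{\lambda,j}h,i,\mu),
\]
the right-hand side being $0$ if $p_{\lambda,j}=0$. Such a semigroup is clearly
prime.

\begin{remark}
{\rm Our results also cover nilpotent subsemigroups whose zero is a given
idempotent $e$ of an arbitrary semigroup. One applies them to the subsemigroup
$\{x:xe=ex=e\}$.}
\end{remark}

\section{The radical}\label{s3}

As in \cite{GM}, the {\em radical} $R(S)$ is the union of all nilpotent ideals
of $S$. For finite $S$ it is nilpotent \cite[Corollary~3.4]{GM}. The second part
of the following proposition is essentially \cite[Corollary~3.7]{GM}.

\begin{proposition}\label{prad}
If $R(S)$ is not nilpotent, then $S$ has no maximal nilpotent subsemigroups. If
$R(S)$ is nilpotent, then $S/R(S)$ has zero radical, and the maximal nilpotent
subsemigroups of $S$ are the preimages of those of $S/R(S)$.
\end{proposition}

\begin{proof}
If $T\in\Nil_m(S)$ and $J$ is a nilpotent ideal, then $T\cup J$ is a
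subsemigroup with $(T\cup J)^m\subset J$, so it is nilpotent. Hence every maximal
nilpotent subsemigroup contains $R(S)$, which gives the first claim. If $R(S)$ is
nilpotent, then a subsemigroup or an ideal of $S/R(S)$ is nilpotent exactly when
its preimage is. This gives the second claim.
\end{proof}

\begin{lemma}\label{lsemi}
Assume that $R(S)=0$.
\begin{enumerate}[(a)]
\item Every nilpotent left or right ideal is zero. In particular,
$\ell(S)=r(S)=0$.
\item A product of finitely many ideals is zero if and only if their
intersection is zero. For an ideal $J$, the set $J^*:=\ell(J)$ equals $r(J)$,
and is the largest ideal whose intersection with $J$ is zero.
\item Let $A\in\Ann(S)$ and let $K\subset A$ be an ideal. If $Xr(A)\subset K$
for a non-empty set $X$, then $X\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a right ideal with $B^p=0$, then the ideal $S^1B$ satisfies
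$(S^1B)^p\subset S^1B^p=0$. Hence $B=0$. Left ideals are treated symmetrically.
As $\ell(S)^2=r(S)^2=0$, we get (a).

For ideals $J_1,\dots,J_p$ with intersection $V$ we have
$V^p\subset J_1\cdots J_p\subset V$, which proves the first claim of (b). The
second follows from it, since $\ell(J)$ and $r(J)$ are ideals.

In (c), the right ideal $Xr(A)$ has square contained in
$KXr(A)\subset Kr(A)=0$. So $Xr(A)=0$, that is, $X\subset A$.
\end{proof}

\section{Flags of annihilators}\label{s4}

In this section $S\neq0$ and $R(S)=0$. Thus $0$ and $S$ are the least and the
greatest element of $\Ann(S)$. To a pair $A\subset A'$ in $\Ann(S)$ we attach the
ideal
\[
\Delta(A,A')=A'\,r(A).
\]
It is zero if and only if $A=A'$. By \eqref{eqres},
\begin{equation}\label{eqstar}
\Delta(A,A')^*=\{s\in S:sA'\subset A\}.
\end{equation}

A {\em flag of length $m\geq1$} is a sequence
\[
\FF:\quad 0=A_0\subset A_1\subset\dots\subset A_m=S
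\]
in $\Ann(S)$, with repetitions allowed. It is {\em strict} if there are no
repetitions. The pairs $A_{i-1}\subset A_i$ are its {\em steps}. We put
$\Delta_i=\Delta(A_{i-1},A_i)$, $K_i=\Delta_i^*$, and
\[
N(\FF)=\{x\in S:A_ix\subset A_{i-1}\text{ for }i=1,\dots,m\}.
\]
We call $\FF$ {\em normal} if $K_1\subset K_2\subset\dots\subset K_m$. For
$T\in\Nil_m(S)$ we denote by $\FF_m(T)$ the flag with $A_0=0$ and $A_i=\ell(T^i)$
for $1\leq i\leq m$.

\begin{lemma}\label{lflag}
Let $\FF$ be a flag of length $m$. Then $N(\FF)\in\Nil_m(S)$, and
$r(A_i)A_i\subset N(\FF)$ for all $i$. If $\FF'$ is obtained by inserting a term
into $\FF$, then $N(\FF)\subset N(\FF')$.
\end{lemma}

\begin{proof}
Clearly $N(\FF)$ is a subsemigroup and $S\,N(\FF)^m=0$. Hence $N(\FF)^m=0$ by
Lemma~\ref{lsemi}(a). For $j\leq i$ we have $A_jr(A_i)A_i=0$, and for $j>i$ we
have $A_jr(A_i)A_i\subset A_i\subset A_{j-1}$. This proves the second claim.
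Finally, if $A_{i-1}\subset C\subset A_i$ and $A_ix\subset A_{i-1}$, then
$Cx\subset A_{i-1}$ and $A_ix\subset C$.
\end{proof}

\begin{lemma}\label{lT}
For $T\in\Nil_m(S)$ the flag $\FF_m(T)$ is normal, and $T\subset N(\FF_m(T))$.
\end{lemma}

\begin{proof}
The terms of $\FF_m(T)$ satisfy
\begin{equation}\label{eqrec}
A_i=\{s\in S:sT\subset A_{i-1}\},\qquad 1\leq i\leq m.
\end{equation}
This gives the inclusion. If $i<m$ and $s\in K_i$, then
$sA_{i+1}T\subset sA_i\subset A_{i-1}$ by \eqref{eqstar}. Hence
$sA_{i+1}\subset A_i$, that is, $s\in K_{i+1}$.
\end{proof}

\begin{lemma}\label{lnormal}
Let $\FF$ be a normal flag of length $m$. Then $K_i\subset A_{i-1}$ for all $i$,
and $\FF_m(N(\FF))=\FF$.
\end{lemma}

\begin{proof}
By normality, $K_iA_j\subset A_{j-1}$ for all $j\geq i$. Hence
$K_i^pS\subset A_{i-1}$ for $p=m-i+1$. The ideal $K_ir(A_{i-1})$ lies in $K_i$,
so its $(p+1)$-st power lies in $K_i^pS\,r(A_{i-1})=0$. Therefore this ideal is
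zero, and $K_i\subset A_{i-1}$.

It remains to verify \eqref{eqrec} for $T=N(\FF)$. Every $s\in A_i$ satisfies
$sT\subset A_{i-1}$. Conversely, let $sT\subset A_{i-1}$. By Lemma~\ref{lflag} we
have $s\,r(A_i)A_i\subset A_{i-1}$, that is, $s\,r(A_i)\subset K_i$. Since
$K_i\subset A_i$, Lemma~\ref{lsemi}(c) gives $s\in A_i$.
\end{proof}

Let $K$ be an ideal. We say that a pair $A\subset A'$ in $\Ann(S)$ is
{\em thin over $K$} if
\[
K\cap\Delta(A,C)\cap\Delta(C,A')=0
\quad\text{for all $C\in\Ann(S)$ with $A\subset C\subset A'$.}
\]
It is {\em thin} if it is thin over $S$. If $S$ is prime, then any two non-zero
ideals have non-zero intersection, so a pair is thin exactly when nothing lies
strictly between its terms. In general this is not so, see
Subsection~\ref{s7.4}.

A flag of length $m$ is {\em admissible} if it is normal and all its steps are
thin over $K_m$. A flag is {\em complete} if it is strict and normal and all its
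steps are thin.

\section{Maximal nilpotent subsemigroups}\label{s5}

\begin{theorem}\label{tclass}
Let $S\neq0$ be a semigroup with $R(S)=0$, and let $m\geq1$. The maps
$T\mapsto\FF_m(T)$ and $\FF\mapsto N(\FF)$ are mutually inverse bijections
between the $m$-maximal subsemigroups of $S$ and the admissible flags of
length $m$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $T$ be $m$-maximal and $\FF=\FF_m(T)$. By Lemmas~\ref{lflag}
and \ref{lT}, the flag $\FF$ is normal and $T=N(\FF)$. We show that $\FF$ is
admissible. Let $C\in\Ann(S)$ satisfy $A_{i-1}\subset C\subset A_i$, and put
\[
W=K_m\cap\Delta(A_{i-1},C)\cap\Delta(C,A_i).
\]
Insert $C$ into $\FF$ to get a flag $\FF':D_0\subset\dots\subset D_{m+1}$. By
Lemma~\ref{lnormal} we have $W\subset K_m\subset A_{m-1}\subset D_m$.

The set $V=N(\FF')\cap W$ is an ideal of $N(\FF')$, and $T\subset N(\FF')$. Hence
$T\cup V$ is a subsemigroup. Let $y$ be a product of $m$ of its elements. If all
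factors lie in $T$, then $y=0$. Otherwise $y\in W$ and
$Wy\subset D_mN(\FF')^m=0$, so $y\in W\cap W^*=0$. Thus $T\cup V\in\Nil_m(S)$,
and $V\subset T$ by maximality.

By Lemma~\ref{lflag}, $r(C)WC\subset r(C)C\cap W\subset V\subset N(\FF)$.
Therefore
\[
W^3\subset\Delta(C,A_i)\,W\,\Delta(A_{i-1},C)
=A_i\cdot r(C)WC\cdot r(A_{i-1})\subset A_{i-1}r(A_{i-1})=0.
\]
Hence $W=0$, as required.

{\bf Step 2.} Let $\FF$ be admissible of length $m$, and let
$N(\FF)\subset T\in\Nil_m(S)$. Denote the terms of $\FF_m(T)$ by $C_0,\dots,C_m$.
By Lemma~\ref{lnormal} we have $C_j\subset A_j$ for all $j$. We claim that
equality always holds. Lemma~\ref{lT} then gives $T\subset N(\FF)$, so that
$N(\FF)$ is $m$-maximal.

Suppose that $j$ is the least index with $C_j\neq A_j$, and put $C=C_j$. Then
$1\leq j<m$ and $A_{j-1}=C_{j-1}\subset C\subsetneq A_j$. Let $J=\Delta(C,A_j)$.

We first show that $J\subset K_m$. By Lemma~\ref{lflag},
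\[
\Delta_m\Delta_{m-1}\cdots\Delta_{j+1}A_j
=A_m\cdot\bigl(r(A_{m-1})A_{m-1}\bigr)\cdots\bigl(r(A_j)A_j\bigr)
\subset ST^{m-j}\subset C.
\]
Multiplying on the right by $r(C)$ and using Lemma~\ref{lsemi}(b), we obtain
\begin{equation}\label{eqcap}
J\cap\Delta_m\cap\Delta_{m-1}\cap\dots\cap\Delta_{j+1}=0.
\end{equation}
If an ideal $V\subset\Delta_m$ satisfies $V\cap\Delta_i=0$, then
$V\subset K_i\subset K_m=\Delta_m^*$, and so $V=0$. Hence the terms
$\Delta_{j+1},\dots,\Delta_{m-1}$ can be removed from \eqref{eqcap} one after
another. We get $J\cap\Delta_m=0$, that is, $J\subset K_m$.

Since the step $A_{j-1}\subset A_j$ is thin over $K_m$, it follows that
$J\cap\Delta(A_{j-1},C)=0$. In other words,
\[
A_j\,r(C)=J\subset\Delta(C_{j-1},C_j)^*.
\]
The flag $\FF_m(T)$ is normal, so by Lemma~\ref{lnormal} the ideal on the right
is contained in $C_{j-1}\subset C$. Now Lemma~\ref{lsemi}(c) gives
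$A_j\subset C$, a contradiction.

The two maps are mutually inverse by Step~1 and Lemma~\ref{lnormal}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{tmain}
Let $S$ be an arbitrary semigroup with zero.
\begin{enumerate}[(a)]
\item If $R(S)$ is not nilpotent, then $S$ has no maximal nilpotent
subsemigroups. If $S$ is nilpotent, then $S$ is the only one.
\item In all other cases, the map sending $\FF$ to the preimage of $N(\FF)$ is a
bijection from the complete flags of $S/R(S)$ onto the maximal nilpotent
subsemigroups of $S$. If $R(S)=0$, then the nilpotency class of $N(\FF)$ is the
length of $\FF$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prad} we may assume that $S\neq0$ and $R(S)=0$. Let $\FF$ be
a flag of length $n$. For $m>n$ let $\FF^{(m)}$ be its extension to length $m$ by
copies of $S$. Then $N(\FF^{(m)})=N(\FF)$, and $K_i=S$ for $i>n$. Hence
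$\FF^{(m)}$ is admissible if and only if $\FF$ is normal and all its steps are
thin.

Let $\FF$ be complete. By Theorem~\ref{tclass}, $N(\FF)$ is $m$-maximal for all
$m>n$, and so is maximal nilpotent. By Lemma~\ref{lnormal} we have
$\FF=\FF_n(N(\FF))$. If $n>1$, this gives $\ell(N(\FF)^{n-1})=A_{n-1}\neq S$. So
$N(\FF)$ has class exactly $n$, and it determines $\FF$.

Conversely, let $T$ be maximal nilpotent of class $n$, and let $\FF=\FF_n(T)$. By
Theorem~\ref{tclass}, the flag $\FF^{(n+1)}=\FF_{n+1}(T)$ is admissible and
$T=N(\FF)$. It remains to see that $\FF$ is strict. If $A_{i-1}=A_i$ for some
$i$, then \eqref{eqrec} shows that $A_{i-1}=A_i=\dots=A_n$, and so $A_{n-1}=S$.
For $n=1$ this contradicts $S\neq0$. For $n>1$ it gives $T^{n-1}\subset r(S)=0$,
contrary to the choice of $n$.
\end{proof}

In many cases the classification can be stated in terms of chains alone. Let
$R(S)=0$. A family $(U_\alpha)$ of ideals will be called a {\em prime base} if
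each $U_\alpha$ is a prime semigroup, $U_\alpha\cap U_\beta=0$ for
$\alpha\neq\beta$, and $\bigl(\bigcup_\alpha U_\alpha\bigr)^*=0$. For example, a
prime semigroup has zero radical and is its own prime base. For $A\in\Ann(S)$ put
$A^\alpha=A\cap U_\alpha$.

\begin{lemma}\label{lbase}
Let $(U_\alpha)$ be a prime base of $S$. Then $A\mapsto(A^\alpha)$ is an
isomorphism of ordered sets $\Ann(S)\to\prod_\alpha\Ann(U_\alpha)$, and
\begin{equation}\label{eqloc}
A=\{s\in S:U_\alpha s\subset A^\alpha\text{ for all }\alpha\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\ell(X)$. If $s\in U_\alpha$ and $sXU_\alpha\subset0$, then
$sX\subset U_\alpha\cap U_\alpha^*=0$. So $A^\alpha$ is the left annihilator in
$U_\alpha$ of $XU_\alpha$. If $U_\alpha s\subset A$ for all $\alpha$, then
$sX\subset(\bigcup_\alpha U_\alpha)^*=0$. This proves \eqref{eqloc}, and shows
that our map is an order embedding. Finally, given sets
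$X_\alpha\subset U_\alpha$, the $\alpha$-component of $\ell(\bigcup_\beta X_\beta)$
is the left annihilator of $X_\alpha$ in $U_\alpha$, because $U_\alpha U_\beta=0$
for $\alpha\neq\beta$. So the map is surjective.
\end{proof}

\begin{theorem}\label{tbase}
Let $S\neq0$ have zero radical and a prime base $(U_\alpha)$. To a family of
chains $0=C_{\alpha,0}\subsetneq\dots\subsetneq C_{\alpha,n_\alpha}=U_\alpha$ in
the lattices $\Ann(U_\alpha)$ assign the set
\[
\{x\in S:C_{\alpha,i}\,x\subset C_{\alpha,i-1}
\text{ for all $\alpha$ and all $1\leq i\leq n_\alpha$}\}.
\]
This assignment gives bijections
\begin{enumerate}[(a)]
\item from the families of $m$-maximal chains onto the $m$-maximal subsemigroups
of $S$;
\item from the families of maximal chains of bounded finite length onto the
maximal nilpotent subsemigroups of $S$. The nilpotency class is
$\max_\alpha n_\alpha$.
\end{enumerate}
\end{theorem}

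\begin{proof}
For an ideal $J$ put $\supp J=\{\alpha:J\cap U_\alpha\neq0\}$. By the definition
of a prime base, $\supp J$ is empty only for $J=0$, and
$\supp(J\cap J')=\supp J\cap\supp J'$. By Lemma~\ref{lsemi}(b), $\supp J^*$ is
the complement of $\supp J$. Moreover, $J^*\subset J'^*$ is equivalent to
$J^*\cap J'=0$, and hence to $\supp J'\subset\supp J$.

We claim that for $A\subset B$ in $\Ann(S)$,
\begin{equation}\label{eqsupp}
\supp\Delta(A,B)=\{\alpha:A^\alpha\neq B^\alpha\}.
\end{equation}
By \eqref{eqstar}, $\alpha$ is outside the left-hand side exactly when
$U_\alpha B\subset A$. This holds if $A^\alpha=B^\alpha$, because
$U_\alpha B\subset B^\alpha$. Conversely, if it holds, then
$B^\alpha r(A)\subset U_\alpha\cap U_\alpha^*=0$, and so $B^\alpha\subset A$.

Consequently a flag of length $m$ is normal if and only if
$A_{i-1}^\alpha=A_i^\alpha$ implies $A_i^\alpha=A_{i+1}^\alpha$ for all $\alpha$
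and $1\leq i<m$. This means that each sequence $(A_i^\alpha)_i$ increases
strictly until it reaches $U_\alpha$. By Lemma~\ref{lbase}, normal flags of
length $m$ thus correspond bijectively to families of chains with all
$n_\alpha\leq m$. By \eqref{eqloc}, $N(\FF)$ is the set in the statement.

Such a flag is strict exactly when $\max_\alpha n_\alpha=m$, and
$\supp K_m=\{\alpha:n_\alpha<m\}$. By \eqref{eqsupp} and Lemma~\ref{lbase}, all
its steps are thin over an ideal $K$ if and only if the chain with index $\alpha$
is maximal for every $\alpha\in\supp K$. Taking $K=K_m$ and $K=S$, we obtain (a)
and (b) from Theorems~\ref{tclass} and \ref{tmain}.
\end{proof}

\section{Finite semigroups}\label{s6}

Let $U=M^0(G;I,\Lambda;P)$ be a finite $0$-simple semigroup. Put
$\sigma(0)=\varnothing$ and
\[
\sigma(g,i,\lambda)=\{j\in I:p_{\lambda,j}\neq0\}.
\]
Let $\Row(P)$ be the lattice of all unions of the sets $\sigma(a)$, $a\in U$,
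ordered by inclusion. Its least element is $\varnothing$ and its greatest element
is $I$.

We have $a\cdot(h,j,\mu)=0$ exactly when $j\notin\sigma(a)$. So the left
annihilators of $U$ are the sets
\[
A_Y=\{a\in U:\sigma(a)\subset Y\},\qquad Y\subset I.
\]
The set $A_Y$ does not change if $Y$ is replaced by
$\bigcup_{a\in A_Y}\sigma(a)$, and this union equals $Y$ when $Y\in\Row(P)$.
Hence $Y\mapsto A_Y$ is an isomorphism $\Row(P)\to\Ann(U)$.

For a finite semigroup $S$ let $U_1,\dots,U_k$ be the $0$-minimal ideals of
$S/R(S)$. Their squares are non-zero, so we may write
$U_t=M^0(G_t;I_t,\Lambda_t;P_t)$. They form a prime base of $S/R(S)$, since every
non-zero ideal contains one of them. Proposition~\ref{prad} and
Theorem~\ref{tbase} therefore give the following.

\begin{theorem}\label{tfin}
Let $S$ be a finite semigroup with zero. The maximal nilpotent subsemigroups of
$S$ are in bijection with the collections of maximal chains
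\[
\varnothing=Y_{t,0}\subsetneq Y_{t,1}\subsetneq\dots\subsetneq Y_{t,n_t}=I_t
\]
in the lattices $\Row(P_t)$, $t=1,\dots,k$. The subsemigroup corresponding to a
collection is the preimage of the set of all $x\in S/R(S)$ such that
\[
\sigma(a)\subset Y_{t,j}\quad\Rightarrow\quad\sigma(ax)\subset Y_{t,j-1}
\qquad(1\leq t\leq k,\ 1\leq j\leq n_t,\ a\in U_t).
\]
If $R(S)=0\neq S$, then its nilpotency class is $\max_tn_t$, and the same rule
gives a bijection between the collections of $m$-maximal chains and the
$m$-maximal subsemigroups of $S$.
\end{theorem}

\begin{corollary}\label{ccount}
Put $d_t=\min(|I_t|,|\Lambda_t|)$. The number of maximal nilpotent subsemigroups
of $S$ is at most $d_1!\cdots d_k!$, which is at most $6^{(|S|-1)/9}$. The last
bound is attained by a semigroup of each order $9k+1$.
\end{corollary}

\begin{proof}
As an ordered set, $\Row(P_t)$ embeds into the lattice of subsets of $I_t$. It
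also embeds into that of $\Lambda_t$, by sending $Y$ to the set of rows with
support in $Y$. A maximal chain of $\Row(P_t)$ extends to a maximal chain of
either Boolean lattice, and is recovered from the extension. So $\Row(P_t)$ has
at most $d_t!$ maximal chains.

The inequality $d!\leq6^{d^2/9}$ is checked directly for $d\leq4$. It follows by
induction for all $d$, since $d+1\leq6^{(2d+1)/9}$ for $d\geq4$. As
$\sum_td_t^2\leq|S|-1$, we get the second bound. It is attained by the $0$-direct
union of $k$ copies of the Rees matrix semigroup over the trivial group with the
$3\times3$ identity sandwich matrix.
\end{proof}

Next we determine the intersection of all maximal nilpotent subsemigroups.

\begin{theorem}\label{tint}
Let $S\neq0$ be finite with $R(S)=0$, and let $x\in S$. The following conditions
are equivalent:
\begin{enumerate}[(i)]
\item $x$ belongs to every maximal nilpotent subsemigroup of $S$.
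\item $r(a)\subsetneq r(ax)$ for every non-zero $a\in S$.
\item $\sigma(ax)\subsetneq\sigma(a)$ for every $t$ and every non-zero
$a\in U_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Let $a\neq0$ and $A=\ell(r(a))$. For every $t$ choose a maximal chain
of $\Ann(U_t)$ through $A^t$. Let $B\in\Ann(S)$ have as its $t$-component the
predecessor of $A^t$ in this chain, or $0$ if $A^t=0$. Then $B\subsetneq A$. By
Theorem~\ref{tbase} we have $A^tx\subset B^t$ for all $t$, so $ax\in B$ by
\eqref{eqloc}. Hence $\ell(r(ax))\subsetneq\ell(r(a))$, which is (ii).

Assume (ii), and let $0\neq a\in U_t$. Then $\sigma(ax)\subset\sigma(a)$. If
equality held, $a$ and $ax$ would have the same right annihilator in $U_t$. Then
$axy=0$ would imply $ayU_t=0$, and so $ay\in U_t\cap U_t^*=0$. This contradicts
(ii), and (iii) follows.

Assume (iii). By Theorem~\ref{tfin} it is enough to show that $A_Zx\subset A_Y$
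whenever $Z$ covers $Y$ in some $\Row(P_t)$. Choose $a\in A_Z\setminus A_Y$ with
$\sigma(a)$ minimal. By (iii), $ax$ lies in $A_Z$ and has smaller $\sigma$, so
$ax\in A_Y$. Also by (iii), $A_Yx\subset A_Y$. Now consider
\[
C=\{s\in U_t:sx\in A_Y\}.
\]
If $A_Y$ is the left annihilator in $U_t$ of $X\subset U_t$, then $C$ is that of
$xX\subset U_t$. So $C\cap A_Z$ belongs to $\Ann(U_t)$, and it contains both
$A_Y$ and $a$. Since $A_Z$ covers $A_Y$, we get $A_Z\subset C$. This proves (i).
\end{proof}

This solves \cite[Problem~5.13]{GM}.

\begin{corollary}\label{cint}
The radical of a finite semigroup $S$ equals the intersection of all maximal
nilpotent subsemigroups if and only if no non-zero $x\in S/R(S)$ satisfies
$\sigma(ax)\subsetneq\sigma(a)$ for all non-zero $a\in U_1\cup\dots\cup U_k$. In
particular, this is the case if each $I_t$ is the union of the atoms of
$\Row(P_t)$.
\end{corollary}

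\begin{proof}
The criterion follows from Proposition~\ref{prad} and Theorem~\ref{tint}. For the
last claim let $x\neq0$. There are $t$ and $b\in U_t$ with
$xb=(g,i,\lambda)\neq0$. Choose $a\in U_t$ such that $\sigma(a)$ is an atom
containing $i$. Then $axb\neq0$. So $\sigma(ax)$ is a non-empty element of
$\Row(P_t)$, and cannot be a proper subset of $\sigma(a)$.
\end{proof}

It remains to discuss the assumption $R(S)=0$ in the classification of
$m$-maximal subsemigroups. First, without it the annihilators no longer carry
enough information.

\begin{remark}
{\rm For a permutation $\pi$ of $\{1,\dots,2n\}$ let
$S_\pi=\{0,z,x_1,\dots,x_{2n}\}$, where $x_ix_j=z$ if $j=i\pi$, and all other
products are zero. For every $\pi$ the left annihilators, and also the right
ones, are exactly the subsets containing $0$ and $z$. However, $S_\pi$ has one
$2$-maximal subsemigroup if $\pi$ is the identity, and $2^n$ of them if $\pi$ is
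an involution without fixed points.}
\end{remark}

The next obstruction does not depend on the invariants used. We assume that
finite semigroups are given by multiplication tables. A listing algorithm is
{\em output-polynomial} if its running time is bounded by a polynomial in the
size of the input and the number of objects to be listed.

\begin{theorem}\label{tcomp}
\begin{enumerate}[(a)]
\item There are output-polynomial algorithms which list the maximal nilpotent
subsemigroups of any finite $S$, and the $m$-maximal subsemigroups for any pair
$(S,m)$ with $S$ finite and $R(S)=0$.
\item If there is an output-polynomial algorithm which lists the $m$-maximal
subsemigroups for all pairs $(S,m)$ with $S$ finite and nilpotent, then
$\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The radical, the ideals $U_t$ and the map $\sigma$ can be computed in
polynomial time. Every chain in $\Row(P_t)$ has at most $|S|$ elements. So by
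Theorem~\ref{tfin} it is enough to list the collections of $m$-maximal chains for
$m\leq|S|$, the value $m=|S|$ giving the maximal chains. The case $m=1$ is
trivial, so let $m\geq2$, and let $\nu$ be the number of collections.

Every element of $\Row(P_t)$ lies on an $m$-maximal chain. Hence
$|\Row(P_t)|\leq\nu|S|$, and the lattice can be generated from the rows of $P_t$
in time polynomial in $\nu$ and $|S|$. Its $m$-maximal chains are the paths from
$\varnothing$ to $I_t$ of length $m$ in the graph of the strict order, together
with those of length less than $m$ in the Hasse diagram. In each graph, first
compute for every $j\leq m$ the vertices from which $I_t$ can be reached in
exactly $j$ steps. The paths can then be listed by backtracking without dead
ends.

(b) We realize inside a semigroup a variant of the independence system used by
Lawler, Lenstra and Rinnooy Kan \cite{LLR}. Let $\Phi$ be a formula in
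conjunctive normal form in variables $v_1,\dots,v_n$, $n\geq2$, with three
literals in each clause. Let $\Sigma$ be the set of all $2n$ literals. Let
$\Theta$ consist of the words $y\bar y\bar y$ for $y\in\Sigma$, and of the words
$\bar a\bar b\bar c$ for the clauses $a\vee b\vee c$ of $\Phi$.

Let $Q$ consist of symbols $q_0,\dots,q_{n-1}$ and all prefixes of the words in
$\Theta$, the empty prefix being denoted by $q_n$. Give $q_i$ the depth $i$, and
a prefix $w$ the depth $n+|w|$. A literal $y\in\{v_i,\bar v_i\}$ acts on $Q$ as
follows: it sends $q_{i-1}$ to $q_i$, it sends a prefix $w$ to $wy$ if $wy\in Q$,
and it is undefined elsewhere. Distinct literals give distinct partial maps, as
one sees at $q_n$. Let $S$ be the semigroup generated by these maps, and put
$m=n+3$.

Each literal raises the depth by one. Hence $S^{m+1}$ consists of the empty map
$0$, and $S$ is the disjoint union of $\Sigma$ and $S^2$. A product of at least
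four literals is undefined at depth $n$ or more, and so is defined at no more
than one point. Therefore $|S|\leq3(2n)^3+|Q|^2+1$, and the table of $S$ can be
computed in polynomial time.

Call $X\subset\Sigma$ {\em good} if all products of $m$ elements of $X$ are zero.
Since $S^{m+1}=0$, the $m$-maximal subsemigroups are the sets $X\cup S^2$ with
$X$ maximal good. The non-zero products of $m$ literals are given by the words
$y_1\cdots y_nw$ with $y_i\in\{v_i,\bar v_i\}$ and $w\in\Theta$. So $X$ is good
exactly when it misses both literals of some variable, or is the set of true
literals of an assignment satisfying $\Phi$. It follows that the maximal good
sets are the $n$ sets $\Sigma\setminus\{v_i,\bar v_i\}$ and the satisfying
assignments.

Thus $\Phi$ is unsatisfiable if and only if $S$ has exactly $n$ subsemigroups
which are $m$-maximal. Run the assumed algorithm for the number of steps allowed
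for $n$ outputs, and check whether it stops with exactly $n$ outputs. This
decides the satisfiability of $\Phi$ in polynomial time.
\end{proof}

\section{Examples and applications}\label{s7}

\subsection{The theorem of Ganyushkin and Mazorchuk}\label{s7.1}

Let $S$ be finite with $R(S)=0$. It is assumed in \cite{GM} that there is a
non-empty set $\MM$ of non-zero idempotents of $U_1\cup\dots\cup U_k$ such that:
\begin{enumerate}[(I)]
\item any two elements of $\MM$ commute;
\item $\MM x\MM\neq0$ for all $x\neq0$;
\item for $x,y\in S$ and $e,f\in\MM$, each product $exgyf$ with $g\in\MM$ is $0$
or $exyf$, and the value $exyf$ is attained.
\end{enumerate}
Put $\MM_t=\MM\cap U_t$.

\begin{proposition}
Under these conditions $\Row(P_t)$ is a Boolean lattice of rank $|\MM_t|$.
\end{proposition}

\begin{proof}
Let $a,b\in U_t$. By (II) and (III), $ab\neq0$ if and only if $agb\neq0$ for some
$g\in\MM$, and such a $g$ lies in $\MM_t$. In a Rees matrix semigroup $agb\neq0$
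is equivalent to $ag\neq0$ and $gb\neq0$. So $b$ has the same left annihilator in
$U_t$ as the set $\{g\in\MM_t:gb\neq0\}$. Hence every element of $\Ann(U_t)$ is
the left annihilator of some $Z\subset\MM_t$. By (I) and
\cite[Proposition~4.3]{GM}, distinct elements of $\MM$ have product zero. So this
annihilator meets $\MM_t$ in $\MM_t\setminus Z$, and the claim follows.
\end{proof}

In a Boolean lattice, maximal chains are linear orders on the atoms, and chains
of length $m$ from the bottom to the top are ordered partitions of the atoms into
$m$ blocks. Thus Theorem~\ref{tfin} contains Theorems~5.8 and 5.15 of \cite{GM},
and Corollary~\ref{cint} contains Corollary~5.12 of \cite{GM}.

\subsection{Finite $0$-simple semigroups}\label{s7.2}

\begin{proposition}
Let $S=M^0(G;I,\Lambda;P)$ be finite and $0$-simple. The maximal nilpotent
subsemigroup corresponding to a maximal chain $Y_0\subsetneq\dots\subsetneq Y_n$
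of $\Row(P)$ consists of $0$ and all $x=(g,i,\lambda)$ such that
$\sigma(x)\subset Y_j$ and $i\notin Y_j$ for some $j$.
\end{proposition}

\begin{proof}
We have $\sigma(ax)=\sigma(x)$ if $i\in\sigma(a)$, and $ax=0$ otherwise. Let $s$
be the least index with $i\in Y_s$. Then $i\in\sigma(a)\subset Y_s$ for some $a$.
So the condition of Theorem~\ref{tfin} says exactly that
$\sigma(x)\subset Y_{s-1}$.
\end{proof}

Every finite lattice $L$ with $|L|\geq2$ is of the form $\Row(P)$. Indeed, index
the rows by $a\in L\setminus\{0\}$ and the columns by $b\in L\setminus\{1\}$, and
put $p_{a,b}=1$ if $a\not\leq b$ and $p_{a,b}=0$ otherwise. The map
$a\mapsto\{b:a\not\leq b\}$ is injective and takes joins to unions, so
$L\cong\Row(P)$. For instance, the pentagon gives a $0$-simple semigroup with
exactly two maximal nilpotent subsemigroups, of classes $2$ and $3$.

If $I=\Lambda$ is a finite poset and $p_{\lambda,i}\neq0$ exactly when
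$i\leq\lambda$, then $\Row(P)$ is the lattice of down-sets. The maximal nilpotent
subsemigroups then correspond to the linear extensions of the poset. Counting
linear extensions is $\#\mathrm{P}$-complete \cite{BW}. Hence counting the maximal
nilpotent subsemigroups of a finite $0$-simple semigroup is $\#\mathrm{P}$-hard.

\subsection{Rings and linear operators}\label{s7.3}

Let $S$ be the multiplicative semigroup of an associative ring. The additive span
of an element of $\Nil_m(S)$ again belongs to $\Nil_m(S)$. So the maximal
nilpotent subsemigroups of $S$ are the maximal nilpotent subrings, and
Theorem~\ref{tmain} classifies these for every ring.

For a prime ring, Theorem~\ref{tbase} identifies the $m$-maximal subrings with
the $m$-maximal chains of left annihilators. The chain
$0\subsetneq A\subsetneq S$ gives the subring $A\cap r(A)$. Up to left-right
symmetry, the case $m=2$ is thus the theorem of \cite{BF}, without the assumption
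on the core.

The semigroup of all linear operators on a non-zero vector space $V$ is prime.
Its left annihilators are the sets $\{s:Vs\subset W\}$, where $W$ is a subspace.
So its $m$-maximal subsemigroups correspond to the $m$-maximal chains of
subspaces, and it has maximal nilpotent subsemigroups exactly when
$\dim V<\infty$. In finite dimension this is the classification in \cite{KM},
which is the case left out by the method of \cite{GM}.

\subsection{Matrices of continuous functions}\label{s7.4}

This example shows that thin steps cannot be replaced by covering pairs in
Theorem~\ref{tmain}. Let $S$ be the semigroup of $n\times n$ matrices over the
ring of continuous real functions on $[0,1]$. Evaluating at points, we see that
$R(S)=0$ and that the strictly upper triangular matrices form a maximal nilpotent
subsemigroup. So $S$ has a complete flag.

However, $\Ann(S)$ has no covering pairs at all. Indeed, let $A\subsetneq A'$,
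and choose $s\in A'$ and $y\in r(A)$ with $sy\neq0$. Choose functions $f$ and $g$
such that $fg=0$, $fsy\neq0$ and $gsy\neq0$. The left annihilator
$C=A'\cap\ell(f\,r(A))$ contains $A$ and the element $gs\notin A$, but does not
contain $s$. Hence $A\subsetneq C\subsetneq A'$.

\end{document}
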